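# Level-crossing cascade and two finite-size scales at the anomalous superradiant phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of $N$ Dicke models in a synthetic magnetic field, with a large but finite number $N_a$ of atoms per cavity. Its anomalous superradiant phase transition is known from Gaussian theory at $N_a=\infty$, which predicts unequal gap exponents on the two sides and a jump of the fluctuations. We prove, for arbitrary $N$, that the low-lying spectrum of the full Hamiltonian near the transition follows a single scaling function with explicit constants. The critical gap is of order $1/N_a$, instead of the $N_a^{-1/3}$ of the Dicke model. The transition splits into a cascade of exact ground-state level crossings, each of which changes the momentum and the parity. A second scale, $g-g_c\sim N_a^{-4/p}$, marks the locking of the order parameter, where the integer $p$ is set by the critical momentum and equals $2N$ for odd prime $N$. The anomalous exponent of the superradiant side emerges only beyond this scale. The entanglement entropy of the exact ground state is bounded at the critical point and grows to $(1/2-2/p)\ln N_a$ at the locking scale.

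---

*Introduction.—* Synthetic magnetic fields give photons in a cavity array a preferred sense of circulation [1]. When the cavities contain atoms, this chirality changes the way in which light and matter order. The natural point of comparison is the superradiant phase transition (SPT) of the Dicke model. Its gap closes as $|g-g_c|^{1/2}$ on both sides of the critical coupling $g_c$. For $N_a$ atoms the transition is rounded within one window, $|g-g_c|\sim N_a^{-2/3}$, where the gap is of order $N_a^{-1/3}$ [2,3].

Zhao and Hwang discovered that a Dicke ring threaded by a flux has an *anomalous* SPT [4]. They found the gap exponent $\gamma_-=1$ in the normal phase and, for $N=3$ and $5$, the exponent $\gamma_+=N/2$ in the superradiant phase. Fluctuations and entanglement stay finite on the first side and diverge on the second. Related exponents occur in other frustrated Dicke and Rabi rings [5–9], and Lee and Hwang recently connected the soft mode of such rings to an emergent Nambu-Goldstone mode [10]. These results rest on a quadratic expansion in which the thermodynamic limit is taken first, so they do not tell how a finite system passes from one side to the other. For the Rabi triangle, exact diagonalization at finite frequency ratio was interpreted in terms of ordinary Dicke finite-size exponents [11].

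In this Letter, we determine the low-lying spectrum and the ground state of the full Dicke ring at large finite $N_a$, with controlled errors. We eliminate the gapped modes to high order and obtain one nonlinear oscillator with a $\mathbb Z_p$ symmetry. Its spectrum is that of a Kerr oscillator close to $g_c$ and that of a Cooper-pair box further inside the superradiant phase. The two exponents of Ref. [4] appear as opposite limits of this one function.

Two features set the result apart from the finite-size scaling of the Dicke model. 1) There are two windows, of widths $N_a^{-1}$ and $N_a^{-4/p}$. Between them lies a regime that Gaussian theory misses. 2) The transition is not rounded. It breaks up into exact level crossings, whose number diverges with $N_a$ and which turn the jump of the fluctuations into a staircase. Complete proofs are given in the Supplemental Material.

*Model.—* We consider the Hamiltonian of Ref. [4], shifted by a constant,

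$$
H=\sum_{n=1}^N\Big[\omega a_n^\dagger a_n+\Omega\Big(J_n^z+\frac{N_a}{2}\Big)+\frac{2\lambda}{\sqrt{N_a}}X_nJ_n^x+J\big(e^{i\theta}a_n^\dagger a_{n+1}+\mathrm{h.c.}\big)\Big].\tag{1}
$$

Here $X_n=a_n+a_n^\dagger$, $a_{N+1}=a_1$, and each spin has length $N_a/2$. We fix $N\ge3$, $\Omega>0$, $0<2J<\omega$ and $0<\theta<\pi$. Momentum and the parity of the total excitation number are conserved. With $g=2\lambda/\sqrt{\omega\Omega}$, the mode $k\in 2\pi\mathbb Z/N$ of the normal phase becomes unstable at $g=g_k$, where [4]

$$
\omega_k=\omega+2J\cos(\theta-k),\qquad g_k^2=\frac{2\omega_k\omega_{-k}}{\omega(\omega_k+\omega_{-k})}.\tag{2}
$$

The critical point is $g_c=\min_kg_k$, with corresponding coupling $\lambda_c$. We measure the distance from it by $\delta=g^2/g_c^2-1$ and write $\delta_+=\max(\delta,0)$.

We assume that the minimum is attained only at one pair $\pm k_c$ with $-\pi<k_c<0$, so that $\omega_{k_c}<\omega_{-k_c}$. This is the anomalous SPT away from its multicritical points. Let $p$ be the smallest positive even integer with $e^{ipk_c}=1$. We exclude $k_c=-\pi/2$, which cannot occur for odd $N$, and then $p\ge6$. For $\sigma\in\mathbb Z_p$, *sector* $\sigma$ consists of the states with momentum $\sigma k_c$ and parity $(-1)^\sigma$.

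*Scaling form of the spectrum.—* Let $b_n$ be the Holstein-Primakoff bosons and $B_n=b_n+b_n^\dagger$. The quadratic Hamiltonian at the critical point is

$$
H_0=\sum_k\omega_ka_k^\dagger a_k+\sum_n\big(\Omega b_n^\dagger b_n+\lambda_cX_nB_n\big)=e_0+\sum_{\alpha=1}^{2N-1}\varepsilon_\alpha d_\alpha^\dagger d_\alpha,\tag{3}
$$

with all $\varepsilon_\alpha>0$. The remaining mode $c$ has zero frequency, momentum $k_c$ and odd parity. Because time reversal is broken, $c$ is an ordinary boson with a normalizable vacuum. We denote by $|m\rangle$ the state with $m$ quanta in $c$ and none in the $d_\alpha$. Three positive energies enter the result:

$$
\Gamma=\frac{\omega_{k_c}\omega_{-k_c}}{\omega_{-k_c}-\omega_{k_c}},\qquad U=\frac{3\Gamma^2}{2N\Omega},\qquad \beta=2\Gamma\,\langle0|\,b_n^\dagger b_n-\frac{\lambda_c}{\Omega}X_nB_n\,|0\rangle.\tag{4}
$$

We also need a number $R$. Let $v(u)=u+v_3u^3+v_5u^5+\cdots$, and let $R_r$ be the coefficient of $u^r$ in $v/\sqrt{1-v^2}-v$. It depends only on $v_3,\dots,v_{r-2}$. Define recursively

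$$
v_r=\frac{R_r}{g_{rk_c}^2/g_c^2-1}\quad(r=3,5,\dots,p-3),\qquad R=R_{p-1}.\tag{5}
$$

All terms of this recursion are positive, so $R>0$. For $N=3$ it gives $R=\frac38+\frac34(g_0^2/g_c^2-1)^{-1}$. Finally, introduce the operator

$$
\mathcal M=\sum_{m\ge0}\Big[(m-\nu)^2|m\rangle\langle m|-y\big(|m+p\rangle\langle m|+\mathrm{h.c.}\big)\Big],\qquad y=\frac{R}{3p}\Big(\frac{NN_a\Omega}{\Gamma}\Big)^2\Big(\frac{2\delta_+}{3}\Big)^{p/2}.\tag{6}
$$

Its eigenvalues on the states $m\equiv\sigma \pmod p$ are $\mu_{\sigma,0}\le\mu_{\sigma,1}\le\cdots$.

Throughout, we fix an arbitrary $K>0$ and work in the window $-K/N_a\le\delta\le KN_a^{-4/p}$. All error terms refer to $N_a\to\infty$ and are uniform in this window.

**Theorem 1.** *There are smooth functions $E_*(\delta)$ and $\nu(\delta)$, depending on $N_a$, with*

$$
\nu=\frac12+\frac{\Gamma N_a\delta-\beta}{2U}+O\big(N_a\delta^2+N_a^{-1}\big),\qquad \frac{d\nu}{d\delta}=\frac{\Gamma N_a}{2U}[1+o(1)],\tag{7}
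$$

*such that, for each fixed $j$, the $j$th level of $H$ in sector $\sigma$ is*

$$
E_{\sigma,j}=E_*+\frac{U}{N_a}\big[\mu_{\sigma,j}+o(1)\big].\tag{8}
$$

*Levels with any other momentum and parity lie above $E_*$ by at least a positive constant.*

In the inner window, $\delta=O(1/N_a)$, we have $y\to0$. Up to a common shift the levels then form a Kerr ladder,

$$
E_m=\Big(\frac{\beta}{N_a}-\Gamma\delta\Big)m+\frac{U}{N_a}m(m-1)+o(N_a^{-1}),\qquad m=0,1,\dots\tag{9}
$$

The gap at the critical point is therefore $[\beta+o(1)]/N_a$. For large negative $N_a\delta$ it approaches $\Gamma|\delta|$, which is the exponent $\gamma_-=1$.

In the outer window, $\delta\sim N_a^{-4/p}$, the parameter $y$ is of order one and $\nu\to\infty$. The restriction $m\geq0$ becomes irrelevant, and $\mathcal M$ turns into the Mathieu operator

$$
(-i\partial_\varphi-\nu)^2-2y\cos p\varphi\tag{10}
$$

for the phase $\varphi$ of the order parameter. It has the form of a Cooper-pair box [12], with $\nu$ as the offset charge. For $y\ll1$ the phase rotates freely, and the gap oscillates between $0$ and $U/N_a$. For $y\gg1$ the phase is locked in $p$ wells, and the levels form $p$-fold multiplets with spacing

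$$
\frac{U}{N_a}\,2p\sqrt y=\Gamma\sqrt{3pR}\,\Big(\frac{2\delta}{3}\Big)^{p/4}.\tag{11}
$$

The atom number has dropped out. For $N=3$ and $5$ we have $p=2N$, and Eq. (11) reproduces $\gamma_+=N/2$. This law therefore requires $\delta\gg N_a^{-2/N}$, and it fails parametrically far from the inner window. Unequal exponents [13] and a second scale [14] are known consequences of a dangerously irrelevant anisotropy. Here the whole crossover follows from the microscopic Hamiltonian.

*Cascade of ground-state level crossings.—* Levels in different sectors cannot repel, and the lowest sector is selected by the integer nearest to $\nu$.

**Theorem 2.** *For large $N_a$, the ground state is nondegenerate in the window except at isolated points $0<\delta_0<\delta_1<\cdots$, which satisfy $\nu(\delta_m)=m+\frac12+o(1)$. At each of them exactly two levels cross, with different slopes. The ground state lies in sector $0$ for $\delta<\delta_0$ and in sector $m$ (mod $p$) for $\delta_{m-1}<\delta<\delta_m$. The number of crossings in the window is*

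$$
[1+o(1)]\,\frac{KN\Omega}{3\Gamma}\,N_a^{1-4/p}.\tag{12}
$$

For fixed $m$, the crossing occurs at $\Gamma N_a\delta_m=\beta+2Um+o(1)$. Since $K$ is arbitrary, the crossings persist into the locked regime.

Such cascades are familiar when the excitation number is conserved [15]. Crossings also survive in the anisotropic Dicke model [16], in a Rabi dimer with flux [17], and in driven oscillators with $\mathbb Z_p$ symmetry [18,19], whose effective Hamiltonian has the same form as ours. Equation (1) has no continuous symmetry, and its counter-rotating terms have full strength. The approximately conserved number $c^\dagger c$ is generated by the transition itself.

*Fluctuation and entanglement in the exact ground state.—* Let $A$ be a nonempty proper subset of the sites, and let $\mathcal S_A$ be the entanglement entropy between $A$ and the other sites. At a crossing we take either of the two ground states with definite momentum and parity.

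**Theorem 3.** *(a) Let $N_a\delta$ converge so that $\nu$ has a limit outside $\{\frac12,\frac32,\dots\}$, and let $m$ be the nonnegative integer nearest to this limit. Then the ground state converges in norm, up to a phase, to $|m\rangle$. The entropy $\mathcal S_A$ converges to that of $|m\rangle$, and*

$$
\langle a_n^\dagger a_n\rangle\to\langle0|a_n^\dagger a_n|0\rangle+\frac mN\,\frac{\omega_{-k_c}^2+\omega_{k_c}^2}{\omega_{-k_c}^2-\omega_{k_c}^2}.\tag{13}
$$

*(b) In the whole window,*

$$
\mathcal S_A=\tfrac12\ln(1+N_a\delta_+)+O(1).\tag{14}
$$

Since $\beta>0$, the critical point itself lies on the step $m=0$. The bounded fluctuations found in Ref. [4] are thus a property of the exact ground state at $g=g_c$. Beyond $g_c$ the photon number rises in equal steps.

The entropy behaves differently from its Gaussian approximation, which diverges as $\delta\to0^+$ [4]. The exact entropy is bounded there and grows as we move into the superradiant phase. It reaches $(1/2-2/p)\ln N_a+O(1)$ at the locking scale, which is $\frac16\ln N_a$ for $N=3$ and $\frac3{10}\ln N_a$ for $N=5$. The coefficient $1/2$ in Eq. (14) is the one associated with a single Goldstone mode [20].

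*Discussions.—* We have shown that the discontinuity of the anomalous SPT is the limit of an accumulating sequence of exact level crossings. For the Dicke ring, the finite-size behavior lies outside the Dicke class in the gap, the photon number and the entanglement. The equal steps of Eq. (13) and the alternating parity provide signatures that require no power-law fit.

The theorems hold at fixed $N$ and fixed flux. They do not cover the multicritical points, the time-reversal symmetric ring, the momentum $k_c=-\pi/2$, or the limit of infinite frequency ratio studied in Ref. [11]. Equation (11) is the large-$y$ limit of the scaling function, taken after $N_a\to\infty$. We make no claim about crossings or entanglement at fixed $\delta>0$. Whether the cascade continues through the entire frustrated phase remains open.

---

## Supplemental Material

Below, $C$ and $\kappa$ are positive constants independent of $N_a$ and $\delta$. We set

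$$
h=1/N_a,\qquad t=h^{2/p},\qquad M=N_at,\qquad \Lambda=N_at^{1/2},
$$

so that $|\delta|\le Ct^2$ and $tM\geq1$. We also write

$$
\ell_n=b_n^\dagger b_n,\qquad \mathcal N=1+\sum_n(a_n^\dagger a_n+\ell_n),\qquad \hat m=c^\dagger c,\qquad \mathcal D=\sum_\alpha d_\alpha^\dagger d_\alpha.
$$

A polynomial $P$ of degree $s$ in the ladder operators obeys $\|\mathcal N^rP\phi\|\le C\|\mathcal N^{r+s/2}\phi\|$. The same holds with $1+\hat m+\mathcal D$ in place of $\mathcal N$, and integer powers of these two operators define equivalent norms.

We call a family of vectors *localized* if $\|\mathcal N^r\phi\|\le C_rM^r$ for every $r$. The part of such a vector with $\mathcal N$, $\hat m$ or $\mathcal D$ above $\Lambda$ is smaller than any power of $h$, in each of these norms. We call such quantities negligible.

### S1. The critical mode

We use $a_n=N^{-1/2}\sum_ke^{-ikn}a_k$, and likewise for other fields. The Holstein-Primakoff transformation gives exactly

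$$
H=\sum_k\omega_ka_k^\dagger a_k+\sum_n(\Omega\ell_n+\lambda X_ns_n),\qquad s_n=b_n^\dagger\sqrt{(1-h\ell_n)_+}+\mathrm{h.c.}\tag{S1}
$$

We regard this as an operator on the full Fock space. The physical subspace, where all $\ell_n\le N_a$, and its complement are both invariant.

As a classical quadratic form, $H_0$ equals

$$
\sum_k\omega_k\Big|a_k+\frac{\lambda_cB_k}{\omega_k}\Big|^2+\Omega\sum_n(\mathrm{Im}\,b_n)^2+\frac\Omega4\sum_k\Big(1-\frac{g_c^2}{g_k^2}\Big)|B_k|^2.
$$

It is nonnegative. With $\xi_n=(ce^{-ik_cn}+c^*e^{ik_cn})/\sqrt N$, its kernel is the plane

$$
b_n=-\zeta\xi_n,\qquad a_n=\frac{2\lambda_c\zeta}{\sqrt N}\Big(\frac{ce^{-ik_cn}}{\omega_{k_c}}+\frac{c^*e^{ik_cn}}{\omega_{-k_c}}\Big),\qquad X_n=\frac{\Omega\zeta}{\lambda_c}\xi_n.\tag{S2}
$$

We used $2\lambda_c^2(\omega_{k_c}^{-1}+\omega_{-k_c}^{-1})=\Omega$. On this plane the symplectic form is that of one canonical mode $c$, multiplied by

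$$
4\lambda_c^2\zeta^2(\omega_{k_c}^{-2}-\omega_{-k_c}^{-2})=2\Omega\zeta^2/\Gamma.
$$

We choose $\zeta^2=\Gamma/2\Omega$. On the symplectic complement $H_0$ is positive definite, and Williamson's diagonalization gives Eq. (3). The operators $a_n,b_n$ are then given by Eq. (S2) plus terms linear in $d_\alpha,d_\alpha^\dagger$.

Translation and parity multiply $c$ by a phase and mix the $d_\alpha$ among themselves. They fix $|0\rangle$, because this Gaussian state overlaps the bare vacuum. Hence $|m\rangle$ lies in sector $m$.

### S2. Localization of the low-lying states

**Lemma 1.** *Normalized eigenvectors of (S1) with energy $E\le C$ are localized. In particular, they are physical for large $N_a$.*

*Proof.* The $s_n$ commute with each other and with the photons. With $\tilde a_k=a_k+\lambda s_k/\omega_k$, we therefore have

$$
H=\sum_k\omega_k\tilde a_k^\dagger\tilde a_k+\Omega\sum_n\ell_n-\frac\Omega4\sum_k\frac{g^2}{g_k^2}s_k^\dagger s_k.
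$$

The inequality $(J^x)^2\le\mathbf J^2-(J^z)^2$ gives $s_n^2\le2+4\ell_n-4\ell_n\min(h\ell_n,1)$. This also holds for $\ell_n>N_a$, where $s_n=0$. Since $g_k\ge g_c$,

$$
H\ge\sum_k\omega_k\tilde a_k^\dagger\tilde a_k+\Omega\sum_n\Big\{(1+\delta)\big[\ell_n\min(h\ell_n,1)-\tfrac12\big]-\delta\ell_n\Big\}.
$$

Now use $\ell\min(h\ell,1)\ge t\ell-tM/4$ and $\mathcal N\le C(1+\sum_k\tilde a_k^\dagger\tilde a_k+\sum_n\ell_n)$. This gives

$$
H-E\ge\kappa t(\mathcal N-CM).\tag{S3}
$$

We finish with an Agmon-type estimate. For an eigenvector $\psi$ and $f=\exp[\min(\mathcal N,n_1)/M]$,

$$
\langle f\psi,(H-E)f\psi\rangle=\tfrac12\langle\psi,[f,[H,f]]\psi\rangle\le CM^{-2}\langle f\psi,\mathcal Nf\psi\rangle.
$$

The inequality holds because $H$ changes $\mathcal N$ by at most two, through blocks of norm at most $C\mathcal N$. Since $M^{-2}\ll t$, Eq. (S3) gives $\langle f\psi,(\mathcal N-C'M)f\psi\rangle\le0$. Splitting at $\mathcal N=(C'+1)M$ yields $\|f\psi\|\le C$, and we let $n_1\to\infty$. Unphysical states have $\mathcal N>N_a\gg M$ and are excluded. ∎

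### S3. Elimination of the gapped modes

We use a quantum Birkhoff normal form (see Ref. [21] for the general method), applied only to the terms that excite the $d$ vacuum.

Expanding the square root and $\lambda=\lambda_c\sqrt{1+\delta}$ gives

$$
H\sim H_0+\sum_{i+j\ge1}\delta^ih^jH_{ij},
$$

where $H_{ij}$ is a polynomial of degree at most $2j+2$, invariant under translation and parity. We call $i+j$ the *weight* of a term. Commutators preserve the degree bound and add the weights. On localized vectors, a term of weight $l$ has size $O(Mt^l)$.

We truncate at weight $L=2p$. The Taylor remainder of $\sqrt{(1-u)_+}$ at order $l$ is bounded by $Cu^{l+1}$ for all $u\ge0$. The truncation error on localized vectors is therefore $O(Mt^{L+1})=O(h^3)$.

Call a normal-ordered monomial in $c,d$ *removable* if it contains some $d^\dagger$ but no $d$, or some $d$ but no $d^\dagger$. The map $[H_0,\cdot\,]$ multiplies it by plus or minus a nonempty sum of the positive numbers $\varepsilon_\alpha$. This map is thus invertible on removable polynomials, and it commutes with the symmetries. Weight by weight, we obtain an invariant anti-Hermitian polynomial $S$, with weights $1,\dots,L$ and the same degree bound, such that through weight $L$

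$$
e^{-S}He^S=H_0+F+Z.\tag{S4}
$$

Here $F$ contains only $c$ and $c^\dagger$, and each monomial of $Z$ contains both a $d^\dagger$ and a $d$.

To make this an operator statement, let $\Pi$ project onto $\mathcal N\le N_a$, and set $\hat S=\Pi S\Pi$ and $V=e^{\hat S}$. The unitary $V$ commutes with the symmetries. The operator $\hat S$ changes $\mathcal N$ by a bounded amount, through blocks of norm at most $C\mathcal N$. Hence $|\langle\phi,[\mathcal N^{2r},\hat S]\phi\rangle|\le C_r\|\mathcal N^r\phi\|^2$, and Gronwall's inequality gives

$$
\|\mathcal N^re^{\tau\hat S}\phi\|\le C_r\|\mathcal N^r\phi\|,\qquad|\tau|\le1.\tag{S5}
$$

Thus $e^{\tau\hat S}$ preserves localization.

For a polynomial $P$, expand $e^{-\tau\hat S}Pe^{\tau\hat S}$ to order $\tau^L$ with an integral remainder. Nested commutators with $\hat S$ and with $S$ agree on $\mathcal N\le N_a-C$, so they differ negligibly on localized vectors. The remainder has weight above $L$ and is controlled by Eq. (S5). For localized $\phi$ we conclude that

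$$
\|(V^\dagger HV-H_0-F-Z)\phi\|=O(h^3).\tag{S6}
$$

The same argument applies to $o\in\{a_n,b_n\}$. It replaces $V^\dagger oV$ by

$$
P_o=o+\sum_{1\le i+j\le L}\delta^ih^jP_{o,ij},\qquad\deg P_{o,ij}\le2j+1,\tag{S7}
$$

with error $O(h^3)$ on localized vectors, also in products of two such operators.

### S4. Coefficients of the effective oscillator

By symmetry, $F$ contains $c^{\dagger r}c^s$ only if $p$ divides $r-s$. We write $F=f(\hat m)+T$, where $f$ is a real polynomial and $T$ changes $\hat m$ by nonzero multiples of $p$.

**Weight one.** This part of $F$ is the $d$-independent part of the normal-ordered operator $\delta H_{10}+hH_{01}$, where

$$
H_{10}=\frac{\lambda_c}2\sum_nX_nB_n,\qquad H_{01}=-\frac{\lambda_c}2\sum_nX_n(b_n^\dagger b_n^\dagger b_n+b_n^\dagger b_nb_n).
$$

Insert Eq. (S2) and use $\sum_n{:}\xi_n^2{:}=2\hat m$ and $\sum_n{:}\xi_n^4{:}=6\hat m(\hat m-1)/N$. Up to constants, $H_{10}$ gives $-2\Omega\zeta^2\hat m=-\Gamma\hat m$. The uncontracted part of $H_{01}$ gives $\Omega\zeta^4\sum_n{:}\xi_n^4{:}=U\hat m(\hat m-1)$. Its single Wick contractions give $\hat m$ times

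$$
\zeta^2\big[4\Omega\langle b^\dagger b\rangle+2\Omega\,\mathrm{Re}\langle bb\rangle-3\lambda_c\langle XB\rangle\big],
$$

with on-site averages in $|0\rangle$. The identity $\langle[b^2,H_0]\rangle=0$ implies $2\Omega\,\mathrm{Re}\langle bb\rangle=-\lambda_c\langle XB\rangle$, so this coefficient is $\beta$.

The bare vacuum has zero mean energy and is not an eigenstate of $H_0$. Hence $e_0<0$, which forces $\langle XB\rangle<0$ and $\beta>0$. Altogether,

$$
f(m)=\mathrm{const}+(\beta h-\Gamma\delta)m+Uh\,m(m-1)+(\text{weight}\ge2).\tag{S8}
$$

**Lemma 2.** *The coefficient of $\delta^0h^{p/2-1}c^{\dagger p}$ in $F$ is*

$$
w=(-1)^{p/2}\,\frac{N\Omega R}{2p}\Big(\frac{2\Gamma}{N\Omega}\Big)^{p/2}\ne0.\tag{S9}
$$

*Proof.* Set $\delta=0$ and keep only the terms of maximal degree $2j+2$ at order $h^j$. For these terms, commutators reduce to Poisson brackets. Equation (S4) then says that a symmetric, near-identity change of variables brings the classical energy, Eq. (S1) with $h=1$, to the form $\sum_\alpha\varepsilon_\alpha|d_\alpha|^2+F_{\rm cl}+Z_{\rm cl}$ through degree $2L+2$. The polynomial $F_{\rm cl}$ starts at degree four.

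Treat conjugate variables as independent and consider the formal curve $c=0$, $c^*=z$, $d=d^*=0$. Along it, the energy is $wz^p+O(z^{p+2})$ and its gradient is $O(z^{p-1})$. Both statements carry over to the image of the curve in the original variables.

Eliminate $b_n$, $b_n^*$ and $a_n-a_n^*$ by their stationarity conditions, whose Hessian at the origin is nondegenerate. This changes the energy along the curve by $O(z^{2p-2})$ and leaves the gradient $O(z^{p-1})$. In terms of $x_n=2\lambda_cX_n/\Omega$, the result is the mean-field energy of Ref. [4],

$$
\mathcal E=\frac\Omega4\sum_k\frac{g_k^2}{g_c^2}x_kx_{-k}-\frac\Omega2\sum_n\big(\sqrt{1+x_n^2}-1\big).
$$

By symmetry, $x_n(z)$ is odd and $x_{n+1}(z)=x_n(e^{ik_c}z)$. Using Eq. (S2), we can therefore write $x_n=i\,v(ue^{ik_cn})$, where $iu=2\zeta z/\sqrt N$ and $v(u)=u+v_3u^3+\cdots$. Then

$$
\frac{\partial\mathcal E}{\partial x_n}=\frac{i\Omega}2\sum_{r\ge3\ \rm odd}\Big[\Big(\frac{g_{rk_c}^2}{g_c^2}-1\Big)v_r-R_r\Big]u^re^{irk_cn}.
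$$

For $3\le r\le p-3$ the bracket must vanish. For these $r$ we have $rk_c\not\equiv\pm k_c$, so $g_{rk_c}>g_c$ and Eq. (5) follows. The series $v/\sqrt{1-v^2}-v$ has positive coefficients at all odd powers $v^3,v^5,\dots$. By induction, these $v_r$ and $R$ are positive.

At $r=p-1$ the bracket equals $-R$, since $(p-1)k_c\equiv-k_c$. Summing against $dx_n/du=ie^{ik_cn}+O(u^2)$ gives

$$
\frac{d\mathcal E}{du}=\frac{N\Omega R}{2}\,u^{p-1}+O(u^{p+1}).
$$

Integration, with $u^2=-2\Gamma z^2/N\Omega$, proves Eq. (S9). ∎

Replacing $c$ by $e^{i\pi/p}c$ if necessary, we take $w<0$ from now on.

### S5. Proof of Theorem 1

**Diagonal part.** The coefficient of $\delta^ih^j$ in $f$ has degree at most $j+1$. For real $|m|\le\Lambda$, Eq. (S8) thus gives

$$
f''(m)=2Uh[1+O(t^{1/2})],\qquad \partial_\delta f'(m)=-\Gamma+O(t^{1/2}).
$$

Let $\nu$ be the unique minimizer of $f$ on this interval, and set $E_*=e_0+f(\nu)$. Solving $f'(\nu)=0$ and differentiating gives Eq. (7). Moreover,

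$$
E_*\le C,\qquad \frac{dE_*}{d\delta}=o(N_a),\qquad \frac{d^2E_*}{d\delta^2}=-\frac{\Gamma^2N_a}{2U}[1+o(1)].\tag{S10}
$$

On the same interval, $f(m)-f(\nu)=Uh(m-\nu)^2[1+o(1)]$. Note that $-C\le\nu\le CN_a^{1-4/p}$ and $y\le C$.

**Off-diagonal part.** For $0\le m\le\Lambda$,

$$
\langle m+p|T|m\rangle=[w+o(1)]\,h^{p/2-1}\sqrt{(m+p)!/m!}.
$$

The finitely many further diagonals of $T$ are smaller than this by a factor $o(1)$. With $r=1+|m-\nu|$,

$$
h^{p/2-2}\Big|\sqrt{(m+p)!/m!}-\nu_+^{p/2}\Big|\le Ch^{p/2-2}\big(r\nu_+^{p/2-1}+r^{p/2}\big)=o(1)\,r^2.
$$

Here we used $h^{p/2-2}\nu_+^{p/2-1}\le Ch^{1-4/p}$ and $(hr)^{p/2-2}=o(1)$, both of which rely on $p\ge6$. Equations (4), (7) and (S9) give $|w|h^{p/2-2}\nu_+^{p/2}/U=y+o(1)$.

Let $\mathcal Q=(\hat m-\nu)^2$, and let $\mathcal M$ act on the $c$ mode alone. On $\hat m\le\Lambda$ we have shown that, as quadratic forms,

$$
\pm\big[F-f(\nu)-Uh\mathcal M\big]\le o(h)(1+\mathcal Q).
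$$

**Gapped modes.** Write $Z=\sum_{\alpha,\alpha'}d_\alpha^\dagger Y_{\alpha\alpha'}d_{\alpha'}$. Each $Y_{\alpha\alpha'}$ has weight at least one and degree at most $2j$ at order $h^j$. Its norm on $\mathcal N\le\Lambda$ is therefore $O(t^{1/2})$. Thus $|\langle Z\rangle|\le o(1)\langle\mathcal D\rangle$ in localized states, up to negligible terms.

Combining these bounds with Eq. (S6), we find for every normalized localized $\phi$

$$
\langle V^\dagger HV\rangle-E_*=Uh\langle\mathcal M\rangle+[1+o(1)]\sum_\alpha\varepsilon_\alpha\langle d_\alpha^\dagger d_\alpha\rangle+o(h)\langle1+\mathcal Q\rangle.\tag{S11}
$$

**Upper bound.** For fixed $j$, the eigenvalue $\mu_{\sigma,j}$ is bounded. Iterating the eigenvalue equation shows that its eigenvector has bounded moments of $\mathcal Q$ of every order. Tensored with the $d$ vacuum, it is therefore localized. Apply $V$ to the span of the first $j+1$ such vectors. Equation (S11) and the min-max principle give

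$$
E_{\sigma,j}\le E_*+Uh[\mu_{\sigma,j}+o(1)].
$$

**Lower bound.** Let $\psi$ be a unit vector in the span of the first $j+1$ eigenvectors of $H$ in sector $\sigma$. By the upper bound, Lemma 1 and Eq. (S5), the vector $\phi=V^\dagger\psi$ is localized. Since $\mathcal M\ge\mathcal Q-2y$, Eq. (S11) gives

$$
\langle\phi,\mathcal Q\phi\rangle\le C,\qquad\langle\phi,\mathcal D\phi\rangle\le Ch.\tag{S12}
$$

The component $\phi_0$ of $\phi$ in the $d$ vacuum thus has squared norm $1-O(h)$. It is supported on $m\equiv\sigma$, and it satisfies $\langle\phi_0,\mathcal M\phi_0\rangle\le\langle\phi,\mathcal M\phi\rangle+O(h)$. The map $\psi\mapsto\phi_0$ is injective, so the min-max principle gives the matching lower bound.

For any other momentum and parity, $\phi_0=0$. Then $\langle\mathcal D\rangle\ge1$, and Eq. (S11) gives $E\ge E_*+\kappa$. ∎

### S6. Proof of Theorem 2

We use the following facts about Hill's equation [22]. Let $e(q,y)$ be the lowest Bloch band of $-\partial_\varphi^2-2y\cos p\varphi$. It is continuous in $(q,y)$, and it is even and $p$-periodic in $q$. For $|q|<p/2$ it is simple and analytic, and $\partial_qe>0$ for $0<q<p/2$.

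It suffices to consider sequences along which $y$ converges and $\nu$ either converges or tends to infinity. In the first case $y\to0$, and the eigenvalues of $\mathcal M$ approach $(m-\nu)^2$ with $m\ge0$. In the second case the low eigenvectors decay away from $m=\nu$, so the boundary at $m=0$ has no effect in the limit. Then $\mu_{\sigma,0}=e(\sigma-\nu,y)+o(1)$.

Suppose that $\nu$ stays a fixed distance from $\{\frac12,\frac32,\dots\}$. In both cases, Theorem 1 shows that the ground state is unique and lies in the sector of the nonnegative integer nearest to $\nu$. Near $\nu=m+\frac12$, only the lowest levels of the sectors $m$ and $m+1$ compete.

It remains to show that these two levels cross exactly once. Let $\lambda_m$ be the coupling at which $\nu=m+\frac12$, and set $u=N_a(\lambda-\lambda_m)$. Then $\nu=m+\frac12+\nu_1u+o(1)$ with $\nu_1=\Gamma/U\lambda_c$. Subtract from both levels the tangent to $E_*(\lambda)$ at $\lambda_m$, and multiply by $N_a$. By Theorem 1 and Eq. (S10), the resulting functions converge, for small $|u|$, to

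$$
U\big[e(\tfrac12\pm\nu_1u,\,y)-\nu_1^2u^2\big],
$$

with the upper sign for sector $m$.

The functions are concave before the limit, because $H$ is affine in $\lambda$. When concave functions converge to a smooth limit, their one-sided derivatives converge locally uniformly. The limiting slopes at $u=0$ differ by $2U\nu_1\partial_qe(\frac12,y)>0$. The difference of the two levels is therefore strictly monotone on a fixed neighborhood of $u=0$. It vanishes there exactly once, at $u=o(1)$.

Finally, $\beta>0$ gives $\delta_0>0$, and Eq. (7) gives the count (12). ∎

### S7. Proof of Theorem 3

Let $\psi$ be the ground state and $\phi=V^\dagger\psi$. Localization and Eq. (S12) give $\langle\phi,\mathcal D^2\phi\rangle\le C\Lambda h+o(1)$. With Eqs. (S5) and (S12), this implies

$$
\|\mathcal N\psi\|\le C(1+\nu_+).\tag{S13}
$$

**Part (a).** Here $y\to0$, and Eq. (S11) gives $\langle\phi,\mathcal Q\phi\rangle\le(m-\nu)^2+o(1)$. As $m$ is the unique minimizer and $\langle\mathcal D\rangle\to0$, the vector $\phi$ tends to $|m\rangle$ up to a phase. So does $\psi$, since $\|(V-1)|m\rangle\|\le\|\hat S|m\rangle\|\to0$.

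By Eq. (S13), expectation values of quadratic operators converge, and Eq. (S2) gives Eq. (13). The entropy of finitely many oscillators is trace-norm continuous on states of bounded mean energy [23], so $\mathcal S_A$ converges as well.

**Part (b).** If $\nu$ is bounded, Eq. (S13) bounds $\mathcal S_A$. It remains to prove $\mathcal S_A=\frac12\ln\nu+O(1)$ for large $\nu$.

*Coherent-state representation.* By Eq. (S12),

$$
\phi=\sum_{|m-\nu|\le\sqrt\nu}\phi_m|m\rangle+O(\nu^{-1/2}),\qquad\sum_m|\phi_m|\le C.
$$

Let $|z_\varphi\rangle$ be the coherent state of $c$ with amplitude $z_\varphi=\sqrt\nu e^{i\varphi}$. We have

$$
|m\rangle=\frac1{2\pi\sqrt{\pi_m}}\int_0^{2\pi}e^{-im\varphi}|z_\varphi\rangle\,d\varphi,
$$

where the Poisson weight $\pi_m=e^{-\nu}\nu^m/m!$ is at least $\kappa\nu^{-1/2}$ in the relevant range. Hence

$$
\psi=\int\rho(\varphi)\,V|z_\varphi\rangle\,d\varphi+O(\nu^{-1/2}),\qquad|\rho|\le C\nu^{1/4}.\tag{S14}
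$$

Following Hepp's coherent-state method [24], we remove the classical displacement. Let $\alpha_o(\varphi)$ be the value of the normal-ordered polynomial $P_o$ of Eq. (S7) at $c=z_\varphi$, $d=0$. Since $h\nu=o(1)$, the function $\alpha_o$ and its derivative agree with Eq. (S2) up to $o(\sqrt\nu)$. In particular $|\partial_\varphi\alpha_o|\le C\sqrt\nu$. Each cavity amplitude runs around an ellipse that is nondegenerate, because $\omega_{k_c}\neq\omega_{-k_c}$.

Round $\varphi$ to the nearest of $\lceil\sqrt\nu\rceil$ equally spaced angles, which changes $\alpha_o$ by $O(1)$. Let $W_\varphi$ be the product of local displacement operators with these rounded amplitudes, and write $V|z_\varphi\rangle=W_\varphi\chi_\varphi$. After the shift $c\to c+z_\varphi$, the polynomial $P_o-\alpha_o$ has bounded coefficients, since $h|z_\varphi|^2\le1$. Thus $\|o\chi_\varphi\|$ and $\|oo'\chi_\varphi\|$ are bounded, which means

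$$
\|\mathcal N\chi_\varphi\|\le C.
$$

Let $\mathcal N_A$ be one plus the excitation number in $A$, and pick a cavity in $A$. The circle splits into a bounded number of arcs, on each of which one quadrature $Y$ of this cavity has a monotone classical value with speed at least $\kappa\sqrt\nu$. Since $\mathcal N_A^{-1}\le C(1+Y^2)^{-1}$, integration over each arc gives

$$
\int W_\varphi\,\mathcal N_A^{-1}\,W_\varphi^\dagger\,d\varphi\le C\nu^{-1/2}.\tag{S15}
$$

The same bound holds for the complement $\bar A$.

*Lower bound.* For a unit product vector $\Xi=\Xi_A\otimes\Xi_{\bar A}$,

$$
|\langle\Xi,W_\varphi\chi_\varphi\rangle|\le C\,\|\mathcal N_A^{-1/2}W_\varphi^\dagger\Xi\|\;\|\mathcal N_{\bar A}^{-1/2}W_\varphi^\dagger\Xi\|,
$$

because $W_\varphi^\dagger\Xi$ is again a product vector. The Cauchy-Schwarz inequality with Eqs. (S14) and (S15) gives $|\langle\Xi,\psi\rangle|\le C\nu^{-1/4}$. Every Schmidt weight is thus at most $C\nu^{-1/2}$, and $\mathcal S_A\ge\frac12\ln\nu-C$.

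*Upper bound.* For any family of vectors $\chi'_\varphi$, Eq. (S15) and the Cauchy-Schwarz inequality give

$$
\Big\|\int\rho\,W_\varphi\chi'_\varphi\,d\varphi\Big\|\le C\sup_\varphi\|\mathcal N_A^{1/2}\chi'_\varphi\|.
$$

Apply this to the part of $\chi_\varphi$ with $\mathcal N_A>r$. Its contribution to Eq. (S14) has norm at most $Cr^{-1/2}$. The rest of the integral has Schmidt rank at most $C\sqrt\nu\,r^{2N}$, because $W_\varphi$ takes only $\lceil\sqrt\nu\rceil$ values.

Let $\eta_1\ge\eta_2\ge\cdots$ be the Schmidt weights of $\psi$. For $1\le r\le\nu$ we have shown that

$$
\sum_{j>C\sqrt\nu\,r^{4N}}\eta_j\le C/r.
$$

For $r>\nu$ the same bound follows from Eq. (S13) by projecting onto $\mathcal N_A\le r^2$. Consequently $\sum_j\eta_j\ln(1+j/\sqrt\nu)\le C$. Gibbs' inequality with the comparison weights $\nu^{-1/2}(1+j/\sqrt\nu)^{-2}$, whose sum is at most one, now gives $\mathcal S_A\le\frac12\ln\nu+C$. Together with Eq. (7), this proves Eq. (14). ∎
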